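\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\deq}{\overset{d}{=}}
\newcommand{\LT}{\textsf{LT}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Persistence of local times of self-similar processes\\
with stationary increments via the occupation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ell$ be the local time at $0$ of an $H$-self-similar process with
stationary increments, $0<H<1$. We give a short proof that
$T^{1-H}\,\PP(\ell(0,T]\le 1)\to H\,\EE V$, where $V$ is the Lebesgue measure
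of the set of levels that carry positive local time on $(0,1]$. Convergence to
a finite positive constant is the main theorem of M\"onch [J. Theoret. Probab.
35, 1842--1862 (2022)], whose proof rests on Palm theory. Ours uses the
occupation formula and monotonicity, and assumes no regularity of the local
time. It also corrects the statement: the hypotheses of that theorem allow
$\EE V=\infty$, and its conclusion holds exactly when $\EE V<\infty$. This
condition is met by fractional Brownian motion and by the Rosenblatt process.
\end{abstract}

\section{Introduction: Persistence of fractional Brownian local time}

Persistence problems ask how unlikely it is that a process keeps some
functional of its path small over a long time; \cite{AS} is a survey. For
fractional Brownian motion (FBM) $B$ with Hurst index $H\in(0,1)$, Molchan
\cite{Mol} proved that $\PP(\max_{[0,T]}B\le1)=T^{-(1-H)+o(1)}$. This has
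recently been sharpened to exact asymptotics for $H<1/2$ \cite{M26}. For the
local time $\ell$ at $0$, Molchan obtained a lower bound on
$\PP(\ell(0,T]\le1)$ with the same exponent, and left the upper bound open.

M\"onch \cite{M22} took up this question for general $H$-self-similar
processes $X$ with stationary increments ($H$-sssi). His Theorem~1 concerns
such processes that are continuous in probability and admit local times. It
states that if $\ell$ is almost surely non-zero, has no atoms and has nowhere
dense support, then
\begin{equation}\label{eq:claim}
\PP(\ell(0,T]\le1)\sim c_X\,T^{-(1-H)}\quad\text{as }T\to\infty,
\qquad\text{for some }c_X\in(0,\infty).
\end{equation}
(Statements from \cite{M22} are quoted from its arXiv version.) The proof
starts from Z\"ahle's result \cite{Z} that $\ell$ is Palm distributed. It uses
mass-stationarity \cite{LMT} to show that the inverse of $\ell$ has stationary
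increments, encodes the jumps of this inverse as a marked point process, finds
the intensity of that point process by scaling, and transfers the result back
to $\ell$. We know of no other proof.

The purpose of this note is to replace these steps by one identity. With
$\ell^y$ the local time at level $y$, it reads
\begin{equation}\label{eq:key}
\int_0^1\PP(\ell(0,s]\le a)\di s=\EE\int_\RR\min\{a,\ell^y(0,1]\}\di y,
\qquad a\ge0.
\end{equation}
After division by $a$, the right-hand side is monotone in $a$, so its limit as
$a\downarrow0$ can be read off. Scaling then shows that
$T^{1-H}\PP(\ell(0,T]\le1)$ always converges, and identifies the limit. None
of the three assumptions on $\ell$ is needed.

The limit can be infinite, however. \emph{In the generality stated in
\cite{M22}, assertion \eqref{eq:claim} is false}: Example~\ref{ex} below
satisfies all the hypotheses and has a different exponent. We prove
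\eqref{eq:claim} under a condition that is both necessary and sufficient, and
hence for every process for which it is true. This includes both applications
given in \cite{M22}.

The ideas behind the argument have the following sources.
\begin{itemize}
\item Identity \eqref{eq:key} is a continuous counterpart of the classical
formula $\EE\#\{Z_1,\dots,Z_n\}=\sum_{k<n}\PP(Z_1\neq0,\dots,Z_k\neq0)$, which
counts each site at its last visit and goes back to Dvoretzky and Erd\H{o}s
\cite{DE}. Guillotin-Plantard and P\`ene \cite{GP} and Aurzada,
Guillotin-Plantard and P\`ene \cite{AGP} combined that formula with
monotonicity to find the tail of the return time of integer-valued processes
with stationary increments. Theirs is the closest earlier argument. We replace
the last visit to a site by the last $a$ units of local time at a level.
\item Viewing the path from a typical time (Lemma~\ref{lem:root}) is the
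elementary fact behind the Palm property used in \cite{Z,M22}. In that
language, \eqref{eq:key} is an equation of Palm--Khinchin type; see
\cite{GH73} for Palm measures of general stationary random measures.
\item The last step is the usual proof of the monotone density theorem
\cite[Theorem~1.7.2]{BGT}. We write it out so as to include infinite limits.
\end{itemize}

Section~\ref{sec:results} contains the main theorem, the two applications and
the counterexample. Section~\ref{sec:proof} deduces the theorem from
\eqref{eq:key}, and Section~\ref{sec:aux} proves \eqref{eq:key}. Two routine
points about the setting are recorded in the appendix.

\section{Notation and main results}\label{sec:results}

Throughout, $H\in(0,1)$, and $X=(X_t)_{t\in\RR}$ is a jointly measurable real
process which is \emph{$H$-sssi}. This means that, in the sense of
finite-dimensional distributions,
\[
X^{(t)}:=(X_{t+u}-X_t)_{u\in\RR}\deq X\quad(t\in\RR),
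\qquad
(X_{ru})_{u\in\RR}\deq r^HX\quad(r>0).
\]
These relations imply that $X_0=0$ almost surely and that $X$ is continuous in
probability.

As in \cite{M22}, $X$ is called \LT{} if, almost surely, its occupation
measure over every bounded time interval is absolutely continuous. The
\emph{local times} of $X$ are then the locally finite measures $\ell^y$ on the
time axis, measurable in $(\omega,y)$, that disintegrate the occupation
measure: almost surely,
\begin{equation}\label{eq:occ}
\int_\RR f(t,X_t)\di t=\int_\RR\int_\RR f(t,y)\,\ell^y(\mathrm{d}t)\di y
\qquad\text{for all Borel }f\ge0;
\end{equation}
see \cite[\S6]{GH80}. The exceptional event does not depend on $f$, so $f$ may
be random.

Formula \eqref{eq:occ} determines $\ell^y$ only for almost every $y$. At the
level $0$ we use the usual pathwise definition. For a Borel function
$x:\RR\to\RR$ put
\[
\lambda_\epsilon(x)(A)=\frac1{2\epsilon}\int_A\1\{|x_u|<\epsilon\}\di u,
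\]
and let $\ell$ be the vague limit of $\lambda_\epsilon(X)$ as
$\epsilon\downarrow0$. Lemmas~\ref{lem:root} and~\ref{lem:atoms} show that
this limit exists and has no atoms, almost surely. In particular
$\ell(0,T]=\lim_{\epsilon\downarrow 0}\lambda_\epsilon(X)(0,T]$ for all $T>0$,
which is the formula used in \cite{Mol,M22}. Finally, let
\[
V=\int_\RR\1\{\ell^y(0,1]>0\}\di y.
\]
By \eqref{eq:occ} we have $\int\ell^y(0,1]\di y=1$, so $V>0$ almost surely.

\begin{theorem}[Persistence of local time]\label{thm:main}
If $X$ is $H$-sssi and \LT, then
\[
\lim_{T\to\infty}T^{1-H}\,\PP(\ell(0,T]\le1)=H\,\EE V\in(0,\infty].
\]
Thus \eqref{eq:claim} holds if and only if $\EE V<\infty$, and in that case
$c_X=H\,\EE V$.
\end{theorem}

The condition is easy to check. If $X_t$ lies in an interval $I$ for almost
every $t\in(0,1]$, then $\int_{\RR\setminus I}\ell^y(0,1]\di y=0$ by
\eqref{eq:occ}, so $V$ is at most the length of $I$. Hence an integrable
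supremum of $|X|$ on $[0,1]$ suffices. Kolmogorov's chaining argument turns
this into a moment condition.

\begin{lemma}\label{lem:moment}
If $X$ is $H$-sssi and \LT, and $\EE|X_1|^p<\infty$ for some $p>1/H$, then
$\EE V<\infty$.
\end{lemma}

\begin{proof}
Put $M=\sum_{n\ge0}\max_{1\le k\le2^n}|X_{k2^{-n}}-X_{(k-1)2^{-n}}|$. The
increments in the $n$-th term have the law of $2^{-nH}X_1$, so
$\EE M\le\|X_1\|_p\sum_n2^{n/p-nH}<\infty$. Binary expansion gives
$|X_t|\le M$ for dyadic $t\in[0,1]$. By continuity in probability and Fubini's
theorem, almost surely the same bound holds for almost every $t\in[0,1]$.
Hence $V\le2M$.
\end{proof}

\begin{theorem}[FBM and the Rosenblatt process]\label{thm:examples}
Let $X$ be FBM with $H\in(0,1)$ or the Rosenblatt process with $H\in(1/2,1)$.
Then \eqref{eq:claim} holds with $c_X=H\,\EE V\in(0,\infty)$.
\end{theorem}

\begin{proof}
Both processes are $H$-sssi and have finite moments of all orders; see
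\cite{T} for the Rosenblatt process. Both are \LT; see \cite[\S22]{GH80} for
FBM and \cite{S} for the Rosenblatt process. Apply Lemma~\ref{lem:moment} and
Theorem~\ref{thm:main}.
\end{proof}

Some integrability condition is unavoidable.

\begin{example}\label{ex}
Let $W$ be a two-sided standard Brownian motion with local time $\ell_W$ at
$0$. Fix $\gamma\in(0,1)$, and let $A\ge1$ be independent of $W$ with
$\PP(A\ge x)=x^{-\gamma}$ for $x\ge1$. The process $X=AW$ is continuous,
recurrent, $\frac12$-sssi and \LT. Its local time at $0$ is $\ell=\ell_W/A$,
which is non-zero, has no atoms and is supported by the closed, nowhere dense
zero set of $W$. So every hypothesis of \cite[Theorem~1]{M22} holds. By
L\'evy's theorem \cite[Ch.~VI, \S2]{RY}, $\ell_W(0,T]\deq\sqrt T\,|W_1|$.
Therefore
\[
\PP(\ell(0,T]\le1)=\EE\min\{1,T^{-\gamma/2}|W_1|^{-\gamma}\}
\sim\EE\big[|W_1|^{-\gamma}\big]\,T^{-\gamma/2},
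\]
where the constant is finite. The exponent is $\gamma/2$, whereas
\eqref{eq:claim} asserts that it is $1/2$.
\end{example}

\begin{remark}
In \cite{M22}, finiteness of $c_X$ comes from a proposition on scale-invariant
marked point processes that assumes a locally finite intensity measure. This
assumption is not verified for the jumps of the inverse local time. It fails
in Example~\ref{ex}, where the mean number of jumps in $[0,1]$ with size in
$[1,2]$ is a positive multiple of $\EE A=\infty$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For $r>0$, a change of variables gives
$\lambda_\epsilon(X_{r\,\cdot})(A)=r^{-1}\lambda_\epsilon(X)(rA)$, and
directly from the definition
$\lambda_\epsilon(r^HX)=r^{-H}\lambda_{\epsilon r^{-H}}(X)$. Letting
$\epsilon\downarrow0$ and using self-similarity, we obtain
\begin{equation}\label{eq:scale}
\ell(r\,\cdot\,)\deq r^{1-H}\ell.
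\end{equation}
The only other input is the following proposition, which is proved in
Section~\ref{sec:aux}.

\begin{proposition}\label{prop:key}
If $X$ is $H$-sssi and \LT, then \eqref{eq:key} holds for every $a\ge0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F(T)=\PP(\ell(0,T]\le1)$, a non-increasing function, and put
$G(T)=T^{-H}\int_0^TF(s)\di s$. By \eqref{eq:scale} we have
$F(Ts)=\PP(\ell(0,s]\le T^{H-1})$. Proposition~\ref{prop:key} with $a=T^{H-1}$
therefore gives
\[
G(T)=T^{1-H}\int_0^1F(Ts)\di s
=\EE\int_\RR\min\{1,\,T^{1-H}\ell^y(0,1]\}\di y.
\]
So $G$ is non-decreasing, and $G(T)\uparrow\EE V$ by monotone convergence.

For $b>1$, the monotonicity of $F$ and $G$ yields
\[
(b-1)TF(T)\ge\int_T^{bT}F(s)\di s
=T^H\big(b^HG(bT)-G(T)\big)\ge(b^H-1)\,T^HG(T).
\]
Divide by $(b-1)T^H$ and let $b\downarrow1$ to get $T^{1-H}F(T)\ge HG(T)$.
Hence $\liminf_{T\to\infty}T^{1-H}F(T)\ge H\,\EE V$, which finishes the proof
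if $\EE V=\infty$. If $\EE V<\infty$, then for $0<b<1$,
\[
T^{1-H}F(T)\le\frac{T^{-H}}{1-b}\int_{bT}^TF(s)\di s
=\frac{G(T)-b^HG(bT)}{1-b}
\;\xrightarrow[T\to\infty]{}\;\frac{1-b^H}{1-b}\,\EE V.
\]
Letting $b\uparrow1$ gives $\limsup_{T\to\infty}T^{1-H}F(T)\le H\,\EE V$.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

In this section $X$ is $H$-sssi and \LT.

\subsection{The local time at the current level}

\begin{lemma}\label{lem:root}
The vague limit $\ell$ exists almost surely, and
$\ell^{X_t}(t+\cdot\,)\deq\ell$ for almost every $t$.
\end{lemma}

\begin{proof}
Let $\Phi$ be a countable family of non-negative, continuous, compactly
supported functions that determines vague convergence. For $\varphi\in\Phi$,
formula \eqref{eq:occ} shows that $z\mapsto\int\varphi\di\ell^z$ is integrable
and that
\[
\int\varphi\di\lambda_\epsilon(X-y)
=\frac1{2\epsilon}\int_{y-\epsilon}^{y+\epsilon}
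\Big(\int\varphi\di\ell^z\Big)\di z.
\]
By Lebesgue's differentiation theorem, almost surely
$\lambda_\epsilon(X-y)\to\ell^y$ vaguely for all $y$ outside a Lebesgue null
set. The path spends no time in a null set, so we may take $y=X_t$ for almost
every $t$. By Fubini's theorem, for almost every $t$,
\[
\lambda_\epsilon(X^{(t)})=\lambda_\epsilon(X-X_t)(t+\cdot\,)
\longrightarrow\ell^{X_t}(t+\cdot\,)\qquad\text{almost surely.}
\]
Both assertions follow, since $X^{(t)}\deq X$.
\end{proof}

\begin{lemma}\label{lem:atoms}
Almost surely, $\ell^y$ has no atoms for almost every $y$, and $\ell$ has no
atoms.
\end{lemma}

\begin{proof}
By \eqref{eq:scale}, the finite random variable $\ell(\{0\})$ has the same law
as $r^{1-H}\ell(\{0\})$ for all $r>0$, so it vanishes almost surely. Now
\eqref{eq:occ} with $f(t,y)=\ell^y(\{t\})$ and Lemma~\ref{lem:root} give
\[
\EE\int_\RR\sum_{t}\ell^y(\{t\})^2\di y
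=\int_\RR\EE\,\ell^{X_t}(\{t\})\di t=0.
\]
This is the first assertion. As the path spends no time in a null set,
$\ell^{X_t}$ has no atoms for almost every $(\omega,t)$. The second assertion
then follows from Lemma~\ref{lem:root}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Substitute $s=1-t$, apply Lemma~\ref{lem:root}, and then use \eqref{eq:occ}
with $f(t,y)=\1\{0<t\le1,\ \ell^y(t,1]\le a\}$:
\begin{align*}
\int_0^1\PP(\ell(0,s]\le a)\di s
&=\EE\int_0^1\1\{\ell^{X_t}(t,1]\le a\}\di t\\
&=\EE\int_\RR\ell^y\big(\{t\in(0,1]:\ell^y(t,1]\le a\}\big)\di y.
\end{align*}
By Lemma~\ref{lem:atoms} we may assume that $\ell^y$ has no atoms, so that
$t\mapsto\ell^y(t,1]$ is continuous and non-increasing. If $\ell^y(0,1]\le a$,
the set in braces is $(0,1]$. Otherwise it is an interval $[t_0,1]$ with
$\ell^y[t_0,1]=a$. In both cases its $\ell^y$-measure is
$\min\{a,\ell^y(0,1]\}$. \qed

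\section{Appendix}

\subsection{The law of the local time}

We have used that, for a jointly measurable process $Y$, the finite-dimensional
distributions determine both the probability that $\lambda_\epsilon(Y)$
converges and the law of the limit. Here is the standard justification. The
random variables $\int\varphi\di\lambda_\epsilon(Y)$, with $\varphi\in\Phi$
and $\epsilon>0$ rational, are bounded. By Fubini's theorem their mixed
moments are integrals of finite-dimensional distributions of $Y$, so their
joint law is determined. Since $\int\varphi\di\lambda_\epsilon(Y)$ is
left-continuous in $\epsilon$, the existence and the value of the vague limit
are measurable functions of this countable family.

\subsection{The range of the index}

The restriction $H<1$ excludes nothing from \cite[Theorem~1]{M22}.
Lemma~\ref{lem:root} and \eqref{eq:scale} hold for every $H>0$. If $H\ge1$,
then $r\mapsto\ell[-r,r]$ is pathwise non-decreasing and, by \eqref{eq:scale},
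stochastically non-increasing. It is therefore almost surely constant on
$(0,\infty)$. So $\ell$ is concentrated at the origin, and cannot be both
non-zero and free of atoms.

\end{document}
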